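\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\phi\varphi
\let\theta\vartheta
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\bX}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\muH}{\mu_{\mathcal H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
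\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Sliding modes with arbitrarily small actuators\\ for a Cahn--Hilliard model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a three-dimensional tumor growth model in which a viscous Cahn--Hilliard equation with logarithmic or double obstacle potential is coupled to an equation for the nutrient. The controls are sources supported in an arbitrarily small open set. If the proliferation function is positive, the nutrient supply is the only control needed. We show that such a source can reproduce, with any accuracy, the effect of a control distributed over the whole domain. Consequently, a localized feedback keeps the phase close to any prescribed evolution, which need not solve the equations. We then construct a time-independent localized feedback of relay type that brings the state exactly to a given equilibrium separated from the pure phases. It does so within a prescribed time, from every initial tumor configuration, and despite unknown bounded disturbances in the actuator. For the logarithmic potential, the tumor configurations that can be reached and held in this way are dense among all configurations.

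\vskip3mm
\noindent{\bf Key words:} sliding mode control, Cahn--Hilliard system, tumor growth, singular potential, localized feedback, finite-time stabilization, Runge approximation.

\vskip3mm
\noindent{\bf AMS (MOS) Subject Classification:} 35K55, 93B12, 93B52, 93C20, 93D40, 92C50.
\end{abstract}

\section{Introduction}

A sliding mode control (SMC) is a discontinuous feedback that brings a system to a chosen set in finite time and keeps it there, even if the input is corrupted by an unknown disturbance \cite{Utkin}. For a tumor growth model, the natural goal is a configuration that is almost free of tumor or is suitable for surgery. This paper asks whether that goal can be achieved by acting on a small part of the tissue only. We study the system
\begin{align}
&\dt\phi-\Delta\mu=(\gamma_1\sigma-\gamma_2)p(\phi)+u,\label{I1}\\
&\mu=\tau\dt\phi-\Delta\phi+F'(\phi),\label{I2}\\
&\dt\sigma-\Delta\sigma=-\gamma_3\sigma p(\phi)+\gamma_4(\sigma_s-\sigma)+g\label{I3}
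\end{align}
in a bounded domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$, under the conditions
\begin{equation}\label{Ibc}
\partial_n\phi=\partial_n\sigma=0\quad\text{and}\quad\mu=\mu_\Gamma\quad\text{on }\Gamma .
\end{equation}
This is the version of the model of \cite{GLSS} used by Colli, Gilardi, Marinoschi and Rocca \cite{CGMR}. The values $\phi=1$ and $\phi=-1$ correspond to tumor and healthy tissue, $\mu$ is the chemical potential, and $\sigma$ is the nutrient concentration. The constants $\gamma_i$ are the rates of proliferation, apoptosis, consumption and supply, $\sigma_s$ is the nutrient level in the vessels, $\tau>0$ is a viscosity, and $p\ge0$ is the proliferation function. The controls are the source of cells $u$ and the supply $g$ of a nutrient or a drug. We consider potentials that confine $\phi$ to its physical range $[-1,1]$, such as
\[
F_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_0r^2,\qquad F_{obs}(r)=I_{[-1,1]}(r)-c_0r^2 ,
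\]
where $I_{[-1,1]}$ vanishes on $[-1,1]$ and equals $+\infty$ elsewhere.

In \cite{CGMR}, following the approach of \cite{BCGMR}, the term $\rho\sign(\phi-\phi^*)$ is added to the chemical potential. It is proved there that $\phi$ reaches $\phi^*$ in finite time if $\rho$ is large and $|\Omega|^{2/3}/\tau$ is small. Time-dependent targets for the Cahn--Hilliard system alone are treated in \cite{CGM}, again in small domains. In these papers the feedback modifies the constitutive law \eqref{I2} at every point of $\Omega$. A therapy, on the other hand, enters through the source terms, as in the optimal control problems of \cite{CRW,CGRS}, and it can usually be administered only in part of the tissue.

We leave \eqref{I2} unchanged and require $u$ and $g$ to vanish outside an arbitrary nonempty open set $\omega\subset\Omega$. When $\gamma_1p>0$ we can even take $u=0$. We prove the following results, for all $\Omega$ and all $\tau>0$.
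\begin{itemize}
\item After an arbitrarily short time, a localized feedback keeps $\phi$ as close as we wish to \emph{any} evolution with values in $[-1,1]$, in the presence of unknown sources acting in the whole of $\Omega$ (Theorem~\ref{Tracking}).
\item A time-independent localized SMC law brings $(\phi,\sigma)$ \emph{exactly} to a given equilibrium with $\max|\phi^*|<1$, within a prescribed time and from every initial phase, and holds it there (Theorem~\ref{Sliding}).
\item For $F_{log}$ the last statement applies to every state that localized controls can keep at rest, and the corresponding phases are dense (Corollary~\ref{Dense}).
\end{itemize}

Let us compare this with what is known about localized controls. Local exponential stabilization of Cahn--Hilliard systems by two controls supported in $\omega$ was obtained in \cite{BCGM}, and in \cite{Mar} for the viscous case. The semiglobal exponential stabilization of \cite{AFR} uses actuators spread through the domain. Global null controllability for the quartic potential on the torus is proved in \cite{HMT}, with an open-loop control that acts everywhere until the state is small. For the heat equation, finite-time stabilization by time-dependent feedback is established in \cite{CN,Xiang}. Localized sign feedbacks that reject disturbances and give exponential decay are studied in \cite{CGPP} and the references therein. We know of no published result giving global stabilization of a Cahn--Hilliard system from an arbitrary control region, or tracking of evolutions that violate the equations outside that region.

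The main new tool is a localization principle (Proposition~\ref{Local}). A source in $\omega$ changes $\mu$ by a function that is harmonic outside $\omega$. By Runge's theorem, such a function can approximate any given function, except on a family of thin needles, where it is huge. For a linear equation this would be useless. Here, however, $|\phi|\le1$ no matter how large $\mu$ is, and a needle in $\mathbb R^3$ has zero capacity. We show that, as a result, the rest of the tissue does not feel the needles. Hence we may design the feedback as if a distributed control in \eqref{I2} were available, provided that it is switched off near the equilibrium.

Several ingredients are classical. The duality proof of Runge's theorem goes back to Lax \cite{Lax} and Malgrange. Approximation off a needle is the basis of Ikehata's probe method \cite{Ike}, and Runge's theorem is used in fluid control in \cite{GH}. The use of elliptic estimates for parabolic observability is in the spirit of \cite{LR,Lin}. The passage from observability to a Riccati feedback follows \cite{TWX,XXZ}. Finite-time stabilization by an implicitly defined Lyapunov function is due to Korobov \cite{Kor}; see also \cite{PEP}.

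Section~\ref{STATEMENT} contains the assumptions and the statements, and Section~\ref{WELL} the existence of solutions. The localization principle and the tracking theorem are proved in Section~\ref{LOC}. Section~\ref{LIN} concerns the linearized system, and the sliding mode is constructed in Section~\ref{SLIDE}.

\section{Statement of the problem and results}\label{STATEMENT}

The set $\Omega\subset\mathbb R^3$ is a smooth bounded domain and $\omega\subset\Omega$ is open and nonempty. We write $Q:=\Omega\times(0,T)$ and
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad W:=\{v\in H^2(\Omega):\partial_nv=0\},\quad W_0:=H^2(\Omega)\cap H^1_0(\Omega).
\]
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $H$ and of its powers, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. Throughout the paper we assume that
\begin{align}
&\gamma_1,\gamma_2,\gamma_3\ge0,\quad\gamma_4,\tau>0,\quad\sigma_s\in\mathbb R,\quad\mu_\Gamma\in H^{3/2}(\Gamma),\\
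&\widehat\beta:\mathbb R\to[0,+\infty]\text{ is convex and l.s.c.},\quad\widehat\beta(0)=0,\quad(-1,1)\subset D(\widehat\beta)\subset[-1,1],\\
&\pi,p:[-1,1]\to\mathbb R\text{ are Lipschitz continuous},\quad p\ge0 .
\end{align}
We extend $\pi$ and $p$ continuously by constants, set $\beta:=\partial\widehat\beta$, and read $F'$ as $\beta+\pi$. Let $\cD:H\to W_0$ be the inverse of $-\Delta$ with homogeneous Dirichlet conditions, and let $\muH\in H^2(\Omega)$ be the harmonic extension of $\mu_\Gamma$. We also set
\[
\cM:=\tau I+\cD,\qquad m(r):=\gamma_3p(r)+\gamma_4 .
\]
Solving \eqref{I1} for $\mu$, we see that \eqref{I1}--\eqref{Ibc} is the case $h=0$ of
\begin{align}
&\cM\dt\phi-\Delta\phi+\xi+\pi(\phi)=\muH+\cD\bigl((\gamma_1\sigma-\gamma_2)p(\phi)+u\bigr)+h,\qquad\xi\in\beta(\phi),\label{P1}\\
&\dt\sigma-\Delta\sigma+m(\phi)\sigma=\gamma_4\sigma_s+g .\label{P2}
\end{align}
The input $h$ is used only in the proofs: \emph{in all statements of this section, $h=0$}. A solution on $[0,T]$ is a pair $\phi,\sigma\in H^1(0,T;H)\cap L^2(0,T;W)$ that satisfies \eqref{P1}--\eqref{P2} a.e.\ for some $\xi\in L^2(Q)$. A global solution is a solution on every bounded interval. Initial data are always supposed to satisfy
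\begin{equation}\label{data}
\phi_0,\sigma_0\in V,\qquad\widehat\beta(\phi_0)\in L^1(\Omega).
\end{equation}
Every solution has $|\phi|\le1$ and satisfies \eqref{data} at each time.

We extend functions on $\omega$ by zero and consider two choices of the control space $\bU$:
\begin{itemize}
\item[(A)] $\bU:=L^2(\omega)\times L^2(\omega)$;
\item[(B)] $\bU:=\{0\}\times L^2(\omega)$, under the assumption that $\gamma_1>0$ and $p>0$ on $[-1,1]$.
\end{itemize}
As usual, $\sign r=r/|r|$ for $r\ne0$ and $\sign0=[-1,1]$. For $v\in\bU$, we let $\sign v$ be the set of those $v'\in\bU$ with $v_i'\in\sign v_i$ a.e., $i=1,2$. This is a maximal monotone operator in $\bU$. Our feedback laws have the form
\begin{equation}\label{law}
(u,g)\in G(\phi,\sigma)-\rho\sign S(\phi,\sigma)+d ,
\end{equation}
where $\rho\ge0$, the disturbance $d=(d_1,d_2)$ is unknown, and
\begin{equation}\label{GS}
G,S:H\times H\to\bU\quad\text{are continuous and grow at most linearly.}
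\end{equation}

\begin{theorem}\label{Exist}
Assume \eqref{data}, \eqref{GS} and $d\in L^2_{loc}([0,\infty);H\times H)$. Then \eqref{P1}, \eqref{P2}, \eqref{law} has a global solution starting from $(\phi_0,\sigma_0)$. It is unique if $\rho=0$ and $G$ is Lipschitz continuous on bounded sets. The same holds if $G$ also depends continuously on $t$, with uniform bounds.
\end{theorem}

The first main result concerns arbitrary targets.

\begin{theorem}\label{Tracking}
Let $T,R,\delta>0$ and let $B\Subset\omega$ be a ball. There exist a bounded linear operator $K:H\to C^\infty_c(B)$ of finite rank and a number $\kappa>0$ with the following property. Let $\phi^*\in W^{1,\infty}(0,\infty;H)\cap L^\infty(0,\infty;V)$ and suppose that
\[
|\phi^*|\le1,\qquad\|\phi^*(t)\|_V,\ \|\dt\phi^*(t)\|,\ \|d(t)\|\le R\ \text{ for a.a. }t,\qquad\|\sigma_0\|\le R .
\]
Apply the feedback
\begin{align*}
&u=K(\phi^*-\phi)+d_1,&&g=d_2&&\text{in case {\rm(A)}},\\
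&u=d_1,&&g=\kappa\Bigl(\frac{K(\phi^*-\phi)}{\gamma_1p(\phi)}-1_B\,\sigma\Bigr)+d_2&&\text{in case {\rm(B)}}.
\end{align*}
Then, for every $\phi_0$, we have $\|\phi(t)-\phi^*(t)\|\le\delta$ for all $t\ge T$.
\end{theorem}

Here $d$ need not be supported in $\omega$, and the healthy state $\phi^*\equiv-1$ is allowed.

\begin{remark}
The singularity of the potential cannot simply be dropped. Suppose that $F'$ is Lipschitz continuous on $\mathbb R$, $p=0$ and $d=0$. Then the equation $\dt\phi=\Delta(\tau\dt\phi-\Delta\phi+F'(\phi))$ in $\Omega\setminus\overline\omega$ is preserved by $L^2$ limits, so that only its solutions can be tracked.
\end{remark}

We call $(\phi^*,\sigma^*)\in W\times W$ an \emph{equilibrium} if it is a time-independent solution for some control $(u^*,g^*)\in\bU$. Only equilibria can be kept at rest by controls in $\bU$. An equilibrium is \emph{separated} if $\|\phi^*\|_\infty<1$. For the second main result we assume that
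\begin{equation}\label{smooth}
\beta\in C^2(-1,1),\qquad\pi,p\in C^2([-1,1]).
\end{equation}
The conditions on $\beta$ and $\pi$ hold for both $F_{log}$ and $F_{obs}$.

\begin{theorem}\label{Sliding}
Assume \eqref{smooth}, in either case {\rm(A)} or case {\rm(B)}. Let $(\phi^*,\sigma^*)$ be a separated equilibrium, and let $T,R>0$ and $\rho\ge0$. There exist time-independent maps $G$ and $S$ as in \eqref{GS} with the following property. For every $\bU$-valued disturbance with $|d_1|,|d_2|\le\rho$ a.e., every $\phi_0$, and every $\sigma_0$ with $\|\sigma_0\|\le R$, each global solution of \eqref{P1}, \eqref{P2}, \eqref{law} satisfies
\[
\phi(t)=\phi^*\quad\text{and}\quad\sigma(t)=\sigma^*\qquad\text{for every }t\ge T .
\]
Moreover, the equilibrium is Lyapunov stable in $H\times H$, uniformly with respect to $d$.
\end{theorem}

\begin{corollary}\label{Dense}
Assume \eqref{smooth} and $\beta(r)\to\pm\infty$ as $r\to\pm1$, as for $F_{log}$. In both cases {\rm(A)} and {\rm(B)}, every equilibrium is separated, so that Theorem~\ref{Sliding} applies to it. The phases $\phi^*$ of the equilibria are dense in $\{v\in H:|v|\le1\}$.
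\end{corollary}

\begin{remark}
Let us state the limits of these results. The controls change sign, we do not estimate their size, and $\sigma$ need not stay nonnegative. The laws are nonlocal functions of the state. In Theorem~\ref{Sliding} we do not claim uniqueness, and the conclusion holds for all solutions. The proofs do not cover $\tau=0$, two space dimensions, or the quartic potential, which is allowed in \cite{CGMR}.
\end{remark}

In the proofs, $c$ denotes constants that may change from line to line. They may depend on $\Omega$, $\omega$, the structure of the system, $T$, $R$, $\rho$ and the equilibrium, but not on $\phi_0$. Any further dependence is shown by a subscript or stated explicitly.

\section{Well-posedness}\label{WELL}

\step{A priori estimates}
For $f\in L^2(Q)$, consider the equation
\begin{equation}\label{basic}
\cM\dt\phi-\Delta\phi+\xi+\pi(\phi)=f,\qquad\xi\in\beta(\phi).
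\end{equation}
With respect to the equivalent inner product $(\cM\cdot,\cdot)$ of $H$, this is a Lipschitz perturbation of the gradient flow of the convex functional $\Psi(v):=\int_\Omega(\frac12|\nabla v|^2+\widehat\beta(v))$. By \cite[Ch.~III]{Brezis}, it has a unique solution with $\phi(0)=\phi_0$, which depends continuously on $f$. Moreover $\|\Delta\phi\|^2+\|\xi\|^2\le\|\xi-\Delta\phi\|^2$, by monotonicity.

Since $|\phi|\le1$, testing by $\phi$ bounds $\int_0^T\Psi(\phi)$ independently of $\phi_0$. Testing next by $t\,\dt\phi$, we get
\begin{equation}\label{est1}
\int_0^Tt\bigl(\|\dt\phi\|^2+\|\phi\|_W^2+\|\xi\|^2\bigr)dt\le c\bigl(1+\|f\|_{L^2(Q)}^2\bigr).
\end{equation}
In the same way, \eqref{P2} gives
\begin{equation}\label{est2}
\|\sigma\|^2_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\int_0^Tt\bigl(\|\dt\sigma\|^2+\|\sigma\|_W^2\bigr)dt\le c\bigl(1+\|\sigma_0\|^2+\|g\|^2_{L^2(Q)}\bigr).
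\end{equation}
The weight $t$ can be omitted if $c$ is allowed to depend on the data in \eqref{data}.

\begin{lemma}\label{Compact}
{\rm(i)} The solutions of \eqref{basic}, with arbitrary $\phi_0$ and with $f$ in a bounded subset of $L^2(Q)$, form a relatively compact subset of $L^2(Q)$.

{\rm(ii)} Let $(\phi_j,\sigma_j)$ solve \eqref{P1}--\eqref{P2}, with $\sigma_j(0)$ bounded in $H$ and with inputs $(u_j,g_j,h_j)$ converging weakly in $L^2(Q)^3$. Then a subsequence converges in $L^2(Q)^2$, and in $C([t_0,T];H\times H)$ for every $t_0>0$. The limit is a solution on each $[t_0,T]$ with the limiting inputs.
\end{lemma}

\begin{proof}
Compactness on $[t_0,T]$ follows from \eqref{est1}--\eqref{est2} and \cite[Cor.~4]{Simon}. The bound in $L^\infty(0,T;H)$ then gives compactness in $L^2(Q)$. The weak limit of $\xi_j$ belongs to $\beta(\phi)$ by maximal monotonicity, and the other nonlinear terms converge strongly.
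\end{proof}

\step{Proof of Theorem~\ref{Exist}}
Replace $\sign$ by its Yosida regularization. Given $(\bar\phi,\bar\sigma)\in L^2(Q)^2$, evaluate at this pair the feedback, the right-hand side of \eqref{P1} and the term $m(\phi)\sigma$. Solve the two resulting decoupled equations with the given initial data. This defines a continuous and compact map $(\bar\phi,\bar\sigma)\mapsto(\phi,\sigma)$ in $L^2(Q)^2$ such that
\[
|\phi|\le1,\qquad\|\sigma(t)\|^2\le C+C\int_0^t\|(\bar\phi,\bar\sigma)\|^2,
\]
with $C$ independent of the regularization. Gronwall's lemma and Schaefer's theorem yield a fixed point. The unweighted estimates \eqref{est1}--\eqref{est2} and the maximal monotonicity of $\beta$ and $\sign$ allow us to remove the regularization. Concatenation gives a global solution.

For uniqueness, test the differences of the equations by the differences of the unknowns. Since $\|\sigma_1(p(\phi_1)-p(\phi_2))\|\le c\|\sigma_1\|_W\|\phi_1-\phi_2\|$, Gronwall's lemma applies. \qed

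\section{Localization of the control}\label{LOC}

We begin with a form of Runge's theorem in which the exceptional set is dense but has small capacity.

\begin{lemma}\label{Runge}
Let $B\Subset\Omega$ be a ball and $\eps\in(0,1)$. There exist $\zeta\in V$ and a bounded linear operator $\cL:H\to C_c^\infty(B)$ of finite rank such that $0\le\zeta\le1$, $\|1-\zeta\|_V\le\eps$, and
\begin{equation}\label{runge}
|(\cD\cL h-h,\zeta^2v)|\le\eps\|h\|\bigl(\|v\|+\|\zeta^2v\|_V\bigr)\qquad\text{for }h\in H,\ v\in V\cap L^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $(x_j)_{j\ge0}$ be dense in $\Omega$. For $j\ge1$, join $x_0$ to $x_j$ by a polygonal path in $\Omega$, and let $r_j$ be the distance from that path. For small $a_j>0$, the function
\[
\psi_j:=\min\bigl\{1,\ (\ln(a_j/r_j))^+/|\ln a_j|\bigr\}
\]
equals $1$ on the connected open set $O_j:=\{r_j<a_j^2\}\subset\Omega$. The volume of $\{r_j<r\}$ is at most $c_jr^2$, whence $\|\psi_j\|_V^2\le c_j/|\ln a_j|$. We choose $a_j$ so that $\|\psi_j\|_V\le2^{-j}\eps$ and set $\zeta:=(1-\sum_j\psi_j)^+$. Then $\|1-\zeta\|_V\le\eps$, and $\zeta$ vanishes on $O:=\bigcup_jO_j$. This set is open, connected and dense in $\Omega$.

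We claim that $\zeta H$ lies in the closure in $H$ of $\{\zeta\cD b:b\in C_c^\infty(B)\}$. Let $v$ be orthogonal to the latter space. Then the continuous function $\cD(\zeta v)$ vanishes on $B$ and is harmonic in $O$. As $O$ is connected and meets $B$, it vanishes on $O$, and hence on $\Omega$. Thus $\zeta v=0$, and the claim follows.

Let $(e_i)$ be an orthonormal basis of Neumann eigenfunctions, and let $\Pi_n$ be the projection on the first $n$ of them. Fix $n$ such that $\|h-\Pi_nh\|_{V^*}\le\eps\|h\|$ for all $h\in H$. By the claim, there are $b_i\in C_c^\infty(B)$ with $\|\zeta(\cD b_i-e_i)\|\le\eps/n$. The operator $\cL h:=\sum_{i\le n}(h,e_i)b_i$ satisfies $\|\zeta(\cD\cL h-\Pi_nh)\|\le\eps\|h\|$, and \eqref{runge} follows.
\end{proof}

The next result says that the source $u=\cL h$ has almost the same effect as the distributed input $h$. The norm of $\cL$ does not appear in the estimate, and no time regularity of $h$ is required.

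\begin{proposition}\label{Local}
There are $\eps_0,c>0$, independent of $B$, such that the following holds for $\eps\le\eps_0$ and $\cL$ as in Lemma~\ref{Runge}. Let $f,h\in L^2(Q)$. Let $\phi$ and $\tilde\phi$ solve \eqref{basic}, with the same initial value and with right-hand sides $f+\cD\cL h$ and $f+h$, respectively. Then
\begin{equation}\label{local}
\sup_{[0,T]}\|\phi-\tilde\phi\|^2\le c\,\eps\Lambda,\qquad\Lambda:=1+\|f\|^2_{L^2(Q)}+\|h\|^2_{L^2(Q)} .
\end{equation}
\end{proposition}

\begin{proof}
Our test functions must contain the factor $\zeta^2$, which does not commute with $\cM$. We therefore introduce a corrector. For $w\in H$, let $\eta\in W_0$ solve
\[
-\tau\Delta\eta+\zeta^2\eta=(1-\zeta^2)w,
\]
and set $\hat w:=w+\eta$. The map $w\mapsto\hat w$ is linear and bounded in $H$. By elliptic regularity,
\begin{equation}\label{eta}
\|\eta\|_V+\|\eta\|_\infty\le c\|(1-\zeta^2)w\|\le c\,\eps\qquad\text{if }|w|\le2 .
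\end{equation}
Applying $\cD$ to the equation for $\eta$, we find $\cM w=\tau\hat w+\cD(\zeta^2\hat w)$. Hence, for $w\in H^1(0,T;H)$,
\[
(\cM\dt w,\zeta^2\hat w)=\frac12\frac d{dt}J(w),\qquad J(w):=\tau\|\zeta\hat w\|^2+(\cD(\zeta^2\hat w),\zeta^2\hat w)\ge\tau\|\zeta\hat w\|^2 .
\]
Suppose also that $w\in L^2(0,T;W)$ and $|w|\le2$. Then \eqref{eta} and \eqref{runge} give
\begin{align*}
(-\Delta w,\zeta^2\hat w)&=\|\zeta\nabla w\|^2+(\zeta\nabla w,\ \zeta\nabla\eta+2\hat w\nabla\zeta)\ge\tfrac12\|\zeta\nabla w\|^2-c\,\eps^2,\\
|(\cD\cL h-h,\zeta^2\hat w)|&\le\eps\|h\|\bigl(c+\|\zeta\nabla w\|\bigr)\le\tfrac12\|\zeta\nabla w\|^2+c\,\eps(1+\|h\|^2).
\end{align*}
Consequently,
\begin{equation}\label{key}
\bigl(\cM\dt w-\Delta w-\cD\cL h+h,\ \zeta^2\hat w\bigr)\ge\frac12\frac d{dt}J(w)-c\,\eps(1+\|h\|^2).
\end{equation}

\step{First estimate}
We take $w=\phi$. By the equation, the left-hand side of \eqref{key} equals $(f+h-\pi(\phi)-\xi,\zeta^2\hat\phi)$. The subgradient inequality at the points $\pm1/2$ gives $\xi\phi\ge\frac12|\xi|-c$. If $\eps_0$ is small, then $|\eta|\le1/4$, so that $\xi\hat\phi\ge\frac14|\xi|-c$. Since $J(\phi_0)\le c$, integration in time yields the first of the bounds
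\begin{equation}\label{xi}
\int_Q\zeta^2|\xi|\le c\Lambda,\qquad\int_Q|\tilde\xi|\le c\Lambda .
\end{equation}
The second follows by testing the equation for $\tilde\phi$ by $\tilde\phi$.

\step{Second estimate}
We take $w=\phi-\tilde\phi$. Now the left-hand side of \eqref{key} equals $-(\xi-\tilde\xi+\pi(\phi)-\pi(\tilde\phi),\zeta^2\hat w)$. As $(\xi-\tilde\xi)w\ge0$, we obtain from \eqref{eta} that
\[
\frac12\frac d{dt}J(w)\le cJ(w)+c\,\eps\Bigl(1+\|h\|^2+\int_\Omega\zeta^2(|\xi|+|\tilde\xi|)\Bigr).
\]
By \eqref{xi} and Gronwall's lemma, $J(w)\le c\,\eps\Lambda$. Finally, $\|w\|\le\|\zeta\hat w\|+c\,\eps$.
\end{proof}

In case (B), the source $\cL h$ has to be produced by the nutrient. We do this by a fast relaxation in $B$.

\begin{proposition}\label{Fast}
In case {\rm(B)}, fix $B$, $\eps$, $\cL$ as in Proposition~\ref{Local}, and $C_1>0$. There are $C_2,\kappa_0>0$ such that the following holds for $\kappa\ge\kappa_0$. On a time interval starting at $0$, let $\|f(t)\|,\|h(t)\|\le C_1$, and let $\phi$ solve \eqref{basic} with right-hand side $f+\gamma_1\cD(p(\phi)\varsigma)$, where
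\begin{equation}\label{fast}
\dt\varsigma-\Delta\varsigma+(m(\phi)+\kappa1_B)\varsigma=\kappa\sigma_h,\qquad\partial_n\varsigma=0,\quad\varsigma(0)=0,\qquad\sigma_h:=\frac{\cL h}{\gamma_1p(\phi)} .
\end{equation}
Then $|\varsigma|\le C_2$ and $\|\varsigma(t)\|_{L^2(\Omega\setminus B)}\le\eps$ for all $t$. Moreover, on any subinterval $[t_0,t_0+T]$, the solution $\tilde\phi$ of \eqref{basic} with right-hand side $f+h$ and $\tilde\phi(t_0)=\phi(t_0)$ satisfies
\[
\|\phi-\tilde\phi\|^2\le c\,\eps(1+C_1^2).
\]
\end{proposition}

\begin{proof}
We have $|\sigma_h|\le C_21_B$ with $C_2$ independent of $\kappa$. The maximum principle gives $|\varsigma|\le C_2$. Let $\psi\ge0$ be smooth, equal to $1$ outside $B$, and zero on the supports of the functions in the range of $\cL$. Testing \eqref{fast} by $\psi^2\varsigma$, we get
\[
\frac12\frac d{dt}\|\psi\varsigma\|^2+\gamma_4\|\psi\varsigma\|^2\le C_2^2\int_B\bigl(|\nabla\psi|^2-\kappa\psi^2\bigr)^+ .
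\]
Since $\nabla\psi=0$ where $\psi=0$, the right-hand side tends to zero as $\kappa\to\infty$. So $\varsigma\to0$ in $L^2(\Omega\setminus B)$, uniformly in time.

Consider now any sequence of data and subintervals with $\kappa\to\infty$, and translate the subintervals to $[0,T]$. In $B$ we have $\varsigma-\sigma_h=\kappa^{-1}(\Delta\varsigma-\dt\varsigma-m(\phi)\varsigma)$, which tends to zero in the sense of distributions. Hence $\varsigma-\sigma_h\to0$ weakly in $L^2(Q)$. Let $\phi'$ solve \eqref{basic} with right-hand side $f+\cD\cL h$ and the same initial value as $\phi$ on the subinterval. Then
\[
\frac\tau2\|(\phi-\phi')(t)\|^2\le c\int_0^t\|\phi-\phi'\|^2+\gamma_1\int_Q(\varsigma-\sigma_h)\,1_{(0,t)}\,p(\phi)\,\cD(\phi-\phi').
\]
By Lemma~\ref{Compact}(i), the functions $1_{(0,t)}p(\phi)\cD(\phi-\phi')$ stay in a compact subset of $L^2(Q)$. Thus the last integral tends to zero uniformly in $t$, and so does $\|\phi-\phi'\|$. As the sequence was arbitrary, $\|\phi-\phi'\|\le\eps$ for all $\kappa\ge\kappa_0$ and all data. It remains to apply Proposition~\ref{Local} to $\phi'$.
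\end{proof}

\step{Proof of Theorem~\ref{Tracking}}
We take $K:=k\cL$ and $h:=k(\phi^*-\phi)$, where $k\ge1$ and $\eps$ will be chosen below. In case (A) put $\sigma_1:=\sigma$. In case (B) put $\sigma_1:=\sigma-\varsigma$, with $\varsigma$ as in \eqref{fast}. Then $\sigma_1$ solves \eqref{P2} with $g=d_2$, with the additional term $\kappa1_B\sigma_1$ on the left in case (B). Since $m\ge\gamma_4$, we have $\|\sigma_1(t)\|\le c$ for all $t$. Hence
\[
f:=\muH+\cD\bigl((\gamma_1\sigma_1-\gamma_2)p(\phi)+d_1\bigr)
\]
satisfies $\|f(t)\|\le c$, while $\|h(t)\|\le ck$.

Fix $t_1\ge T$. On $[t_1-T,t_1]$, let $\tilde\phi$ solve \eqref{basic} with right-hand side $f+h$ and initial value $\phi(t_1-T)$. Proposition~\ref{Local}, or Proposition~\ref{Fast} with $\kappa$ large in terms of $k$ and $\eps$, gives $\|\phi-\tilde\phi\|^2\le c\,\eps k^2$.

For $\nu\in(0,1)$, we test the equation for $\tilde\phi$ by $e:=\tilde\phi-(1-\nu)\phi^*$. We have $|e|\le2$ and
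\[
\tilde\xi e\ge-\widehat\beta((1-\nu)\phi^*)\ge-c_\nu,\qquad(\nabla\tilde\phi,\nabla e)\ge-R^2,\qquad h=-ke+k(\nu\phi^*+\tilde\phi-\phi).
\]
Therefore $\frac d{dt}(\cM e,e)+k\|e\|^2\le c_\nu+ck(\nu^2+\eps k^2)$, and so
\[
\|\phi(t_1)-\phi^*(t_1)\|^2\le c\,\bigl(\nu^2+e^{-kT/c}+c_\nu/k+\eps k^2\bigr).
\]
We conclude by choosing $\nu$, $k$, $\eps$ and $\kappa$, in this order. \qed

\step{Proof of Corollary~\ref{Dense}}
An equilibrium satisfies $-\Delta\phi^*+\xi^*=f$ with $f\in L^\infty(\Omega)$. Choose $a\in(0,1)$ with $\pm\beta(\pm a)>\|f\|_\infty$. Testing by $(\phi^*-a)^+$ and by $(\phi^*+a)^-$ gives $|\phi^*|\le a$.

For density, it suffices to approximate a function $v\in V$ with $|v|\le1$. Take $K$ from Theorem~\ref{Tracking}(A), with $R\ge\|v\|_V+|\sigma_s||\Omega|^{1/2}$. Given $\bar\phi\in H$ with $|\bar\phi|\le1$, solve in $W$, one after the other,
\begin{align*}
&-\Delta\sigma+m(\bar\phi)\sigma=\gamma_4\sigma_s,\\
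&\phi-\Delta\phi+\beta(\phi)\ni\bar\phi-\pi(\bar\phi)+\muH+\cD\bigl((\gamma_1\sigma-\gamma_2)p(\bar\phi)+K(v-\bar\phi)\bigr).
\end{align*}
Then $|\sigma|\le|\sigma_s|$, $|\phi|\le1$, and the map $\bar\phi\mapsto\phi$ is continuous and compact in $H$. Schauder's theorem provides an equilibrium $(\phi,\sigma)$ for case (A), with $u=K(v-\phi)$ and $g=0$. Theorem~\ref{Tracking}, applied to this stationary solution, gives $\|\phi-v\|\le\delta$.

In case (B), the function $\varsigma:=u/(\gamma_1p(\phi))$ belongs to $H^2(\Omega)$ and has compact support in $\omega$. Hence $(\phi,\sigma+\varsigma)$ is an equilibrium, with control $(0,-\Delta\varsigma+m(\phi)\varsigma)$. \qed

\section{The linearized system}\label{LIN}

From now on we work under the assumptions of Theorem~\ref{Sliding}. We set
\[
\bH:=H\times H,\quad\bV:=V\times V,\quad\bW:=W\times W,\quad\bX:=\bV\cap L^\infty(\Omega)^2,
\]
with $\|\cdot\|_\bX:=\|\cdot\|_\bV+\|\cdot\|_\infty$. We give $\bH$ the inner product $\ip{y,z}:=(\cM y_1,z_1)+(y_2,z_2)$, and for $y\in\bH$ we write $|y|$ for the corresponding norm. Define the bounded functions
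\begin{gather*}
a:=(\beta'+\pi')(\phi^*),\qquad b_1:=(\gamma_1\sigma^*-\gamma_2)p'(\phi^*),\qquad b_2:=\gamma_1p(\phi^*),\\
b_3:=-\gamma_3\sigma^*p'(\phi^*),\qquad b_4:=-m(\phi^*),
\end{gather*}
and, for $y,z\in\bV$, the bilinear form
\[
\fa(y,z):=(\nabla y,\nabla z)+(ay_1,z_1)-(b_1y_1+b_2y_2,\cD z_1)-(b_3y_1+b_4y_2,z_2).
\]
The associated operator $\bA$ in $\bH$ has domain $\bW$. It is a bounded perturbation of the self-adjoint operator $\bA_1y:=y-(\cM^{-1}\Delta y_1,\Delta y_2)$, and $\bA_1\ge I$.

Given a solution of \eqref{P1}--\eqref{P2}, put $y=(w,\theta):=(\phi-\phi^*,\sigma-\sigma^*)$ and $v:=(u-u^*,g-g^*)$. Then, for all $z\in\bV$,
\begin{equation}\label{abs}
\ip{y',z}+\fa(y,z)=N(z)+(v_1,\cD z_1)+(v_2,z_2)+(h,z_1).
\end{equation}
Here $N(z):=-(N_0,z_1)+(N_1,\cD z_1)+(N_2,z_2)$, where
\[
N_0:=\xi-\beta(\phi^*)+\pi(\phi)-\pi(\phi^*)-aw,
\]
and $N_1$, $N_2$ are the Taylor remainders of $(\gamma_1\sigma-\gamma_2)p(\phi)$ and $-m(\phi)\sigma$. They satisfy $|N_1|+|N_2|\le c|w|(|w|+|\theta|)$ pointwise. We define $\bB:\bU\to\bH$ by $\bB v:=(\cM^{-1}\cD v_1,v_2)$. Thus $\bB^*z=1_\omega(\cD z_1,z_2)$ in case (A) and $\bB^*z=1_\omega(0,z_2)$ in case (B). If $v\in\bU$, the two terms containing $v$ in \eqref{abs} add up to $(v,\bB^*z)$.

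Even when $|y|$ is small, $\phi$ may reach or approach $\pm1$, for instance on the needles. So $N_0$ is not a small perturbation. The following one-sided bound is sufficient.

\begin{lemma}\label{Rem}
There is $r_0\in(0,1)$ such that, for $\eta\in\bX$ with $\|\eta_1\|_\infty\le r_0$,
\[
N(y+\eta)\le c|y|^2+c\|\eta_2\|_\infty\|w\|\,|y| .
\]
\end{lemma}

\begin{proof}
Let $\Xi:=(\xi-\beta(\phi^*))w\ge0$ and $\delta_0:=(1-\|\phi^*\|_\infty)/2$. Clearly $N_0w\ge\Xi-cw^2$. We also have $|N_0|\le c(\Xi+w^2)$. This follows from Taylor's formula where $|w|\le\delta_0$, and from $|\xi-\beta(\phi^*)|\le\Xi/\delta_0$ elsewhere. Hence $-N_0(w+\eta_1)\le cw^2$ if $r_0$ is small. For $i=1,2$ we have $\|N_i\|\le c|y|$ and $\|N_i\|_1\le c\|w\|\,|y|$. Since $\|\cD(w+\eta_1)\|_\infty\le c$, the assertion follows.
\end{proof}

In particular, taking $z=y$ in \eqref{abs} gives
\begin{equation}\label{energy}
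\frac d{dt}|y|^2\le c\bigl(|y|^2+\|v\|^2+\|h\|^2\bigr).
\end{equation}

\step{An observability estimate}
We use the following Carleman inequality. For every ball $\omega_0\Subset\Omega$ there is a positive $\Phi\in C^2(\overline\Omega)$ such that, for all large $s$,
\begin{equation}\label{carl}
\|e^{s\Phi}v\|\le c\,s^{-3/2}\|e^{s\Phi}\Delta v\|+c\,\|e^{s\Phi}v\|_{L^2(\omega_0)}\qquad\text{for every }v\in W\cup W_0 .
\end{equation}
This is the stationary form of \cite[Ch.~I, Lemma~1.2]{FI}, where the same weight serves both boundary conditions (see also \cite{FGGP} for the Neumann case). It is obtained by applying that lemma to a function independent of time and evaluating the time integrals by Laplace's method.

\begin{lemma}\label{Obs}
For large $\lambda$ and $t_0:=\lambda^{-1/4}$, every solution of $z'+\bA^*z=0$ satisfies
\[
|z(t_0)|\le\tfrac12e^{-\lambda t_0}|z(0)|+e^{c\lambda^{3/4}}\|\bB^*z\|_{L^2(0,t_0;\bU)} .
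\]
\end{lemma}

\begin{proof}
Let $|z(0)|=1$, and denote the last norm by $\delta$, so that $\delta\le c$. With $z_0:=\cD z_1$, the vector $Z:=(z_0,z_1,z_2)$ takes values in $W_0\times W\times W$ and solves
\begin{equation}\label{adj}
\begin{gathered}
-\Delta z_0=z_1,\qquad-\Delta z_1=-\dt(z_0+\tau z_1)-az_1+b_1z_0+b_3z_2,\\
-\Delta z_2=-\dt z_2+b_2z_0+b_4z_2 .
\end{gathered}
\end{equation}
As $\bA^*-\bA_1$ is bounded, $z$ extends holomorphically to the disc $|t-t_0|<t_0$, with $|z(t)|\le c$. Cauchy's estimate then gives $\|z(t)\|_\bW\le c/t_0$ for $|t-t_0|\le t_0/2$.

By the two-constants theorem and interpolation, there is $\nu\in(0,1)$ such that every holomorphic function $f$ bounded by $1$ in the unit disc satisfies $\sup_{|t|\le1/2}|f(t)|\le c\|f\|^\nu_{L^2(-1/2,0)}$. After rescaling, we obtain
\[
\|\bB^*z(t)\|+t_0\|\bB^*z'(t)\|\le c\,t_0^{-1/2}\delta^\nu\qquad\text{for }|t-t_0|\le t_0/4 .
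\]
Take $\chi_1,\chi_2\in C^\infty_c(\omega)$ with $\chi_1=1$ on the support of $\chi_2$ and $\chi_2=1$ on a ball $\omega_0$. In the last disc we have
\[
\|\chi_1z_0\|^2\le c\,t_0^{-3/2}\delta^\nu,\qquad\|\chi_2z_1\|^2=-\int_\Omega z_0\,\Delta(\chi_2^2\,\overline{z_1})\le c\,t_0^{-7/4}\delta^{\nu/2}.
\]
The first bound is immediate in case (A). In case (B) we have $\inf b_2>0$, and the bound follows by testing the last equation of \eqref{adj} by $\chi_1^2\overline{z_0}$ and moving the Laplacian to the test function. Hence $\|Z\|_{L^2(\omega_0)}\le c\,t_0^{-1}\delta^{\nu/4}$ in this disc. By Cauchy's estimates, the vectors $Z_k:=(t_0/4)^k\dt^kZ(t_0)/k!$ satisfy
\[
\|Z_k\|\le c,\qquad\|Z_k\|_{L^2(\omega_0)}\le c\,t_0^{-1}\delta^{\nu/4}\qquad\text{for all }k\ge0 .
\]

We differentiate \eqref{adj} $k$ times and apply \eqref{carl} to each component. For large $s$, the terms without a further time derivative are absorbed, and we get
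\[
\|e^{s\Phi}Z_k\|\le\frac{c\,(k+1)}{s^{3/2}\,t_0}\,\|e^{s\Phi}Z_{k+1}\|+c\,e^{cs}t_0^{-1}\delta^{\nu/4}.
\]
Choose $s:=\lambda^{7/10}$ and $n:=\lceil2\lambda^{3/4}\rceil$. For $k<n$ the fraction is at most $c\lambda^{-1/20}\le1/e$. Iteration gives
\[
|z(t_0)|\le c\,e^{cs}\bigl(e^{-n}+t_0^{-1}\delta^{\nu/4}\bigr).
\]
Since $s=o(\lambda^{3/4})$ and $\lambda t_0=\lambda^{3/4}$, Young's inequality completes the proof.
\end{proof}

\step{Quadratic Lyapunov functions}
We state the Lyapunov inequalities for the inverse operators, because in this form they are preserved by convex combinations.

\begin{proposition}\label{Ell}
For large $\lambda$ there are self-adjoint operators $E[\lambda]$ and $E^\flat[\lambda]$ in $\bH$, each of which satisfies
\begin{equation}\label{Ebounds}
e^{-\lambda^{4/5}}I\le E\le I,\qquad\|(I-E)z\|_\bX\le e^{\lambda^{4/5}}|z| ,
\end{equation}
and such that, for $z\in\bV$,
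\begin{align}
\lambda\ip{Ez,z}-\fa(Ez,z)&\le\|\bB^*z\|^2&&\text{if }E=E[\lambda],\label{LMI}\\
\lambda\ip{Ez,z}-\fa(Ez,z)&\le\|\bB^*z\|^2+c\lambda\|z_1\|\,|z|&&\text{if }E=E^\flat[\lambda].\label{LMIb}
\end{align}
Moreover, the first component of $E^\flat[\lambda]z$ is $z_1$.
\end{proposition}

\begin{proof}
Consider the system $y'+\bA y=\bB v$, $y(0)=y_0$. By Lemma~\ref{Obs} and the Hahn--Banach theorem, there is a control with
\[
\|v\|_{L^2(0,t_0;\bU)}\le e^{c\lambda^{3/4}}|y_0|\quad\text{and}\quad|y(t_0)|\le\tfrac12e^{-\lambda t_0}|y_0| .
\]
Repeating this on consecutive intervals of length $t_0$, we find a control such that
\[
\int_0^\infty e^{2\lambda t}\bigl(3\lambda|y|^2+\|v\|^2\bigr)dt\le e^{c\lambda^{3/4}}|y_0|^2 .
\]
We apply linear-quadratic theory \cite[Sect.~6.2]{CZ} to the generator $\lambda-\bA$. The minimum of the above cost is $\ip{Py_0,y_0}$, where $P$ is self-adjoint, $0\le P\le e^{c\lambda^{3/4}}I$, and
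\begin{equation}\label{ric}
2\ip{Py,(\lambda-\bA)y}+3\lambda|y|^2=\|\bB^*Py\|^2\qquad\text{for }y\in\bW .
\end{equation}
By polarization, $\ip{Py,\bA_1z}+\ip{\bA_1y,Pz}=\ip{Cy,z}$ for $y,z\in\bW$, with an operator $C$ of norm at most $e^{c\lambda^{3/4}}$ in $\bH$. Hence
\[
P=\int_0^\infty e^{-t\bA_1}Ce^{-t\bA_1}\,dt .
\]
Agmon's inequality $\|y\|_\bX\le c|y|^{1/4}\|y\|_\bW^{3/4}$ gives $\|e^{-t\bA_1}y\|_\bX\le c\,t^{-3/4}|y|$. Since also $|e^{-t\bA_1}y|\le e^{-t}|y|$, we get $\|Py\|_\bX\le e^{c\lambda^{3/4}}|y|$.

Set $E[\lambda]:=(I+P)^{-1}$. Then \eqref{Ebounds} holds, because $I-E=PE$. By \eqref{ric}, for large $\lambda$,
\[
2\ip{y+Py,(\lambda-\bA)y}\le(c-\lambda)|y|^2+\|\bB^*Py\|^2\le2\|\bB^*(y+Py)\|^2 .
\]
This is \eqref{LMI} for $z=y+Py$ with $y\in\bW$. It extends to all $z\in\bV$ by density, as $I+P$ is an isomorphism of $\bV$.

The proof of Lemma~\ref{Obs}, with $Z=z_2$, and the argument just given also apply to the scalar equation $\dt\theta-\Delta\theta-b_4\theta=1_\omega v$. They yield an operator $E_2$ in $H$, and we set $E^\flat[\lambda]z:=(z_1,E_2z_2)$. On the left of \eqref{LMIb}, the terms that contain only $z_2$ are bounded by $\|1_\omega z_2\|^2$. The term $-\|\nabla z_1\|^2$ is nonpositive, and all the others are bounded by $c\lambda\|z_1\|\,|z|$.
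\end{proof}

\section{Existence of sliding modes}\label{SLIDE}

We now prove Theorem~\ref{Sliding}. Since $T$ is arbitrary, it is enough to reach the equilibrium by the time $3T$. Let $R_1$ be a bound for $|y(0)|$ over all the initial data allowed in the theorem. We first build an auxiliary feedback that uses the input $h$ away from the equilibrium. Then we remove $h$ by means of Section~\ref{LOC}.

\step{A family of ellipsoids}
For a large number $\ell$ and $n\ge0$, we set
\[
\ell_n:=2^n\ell,\qquad\lambda_n:=\ell_n^{5/4},\qquad\alpha_n:=e^{-8\ell_n},\qquad\bar\alpha:=e^{2\ell}.
\]
We define $E(q):=qE^\flat[\lambda_0]$ for $q\ge\alpha_0$ and $E(\alpha_n):=\alpha_nE[\lambda_n]$ for $n\ge1$, and we interpolate linearly on each interval $[\alpha_{n+1},\alpha_n]$. On such an interval, $E(q)/q$ is a convex combination of its values at the endpoints. Moreover, $\frac12e^{-\ell_n}I\le E'(q)\le2I$ there, by \eqref{Ebounds} and $\alpha_{n+1}=\alpha_n^2$.

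It follows that, for $y\ne0$, the function $q\mapsto\ip{E(q)^{-1}y,y}$ decreases from $+\infty$ to $0$, with derivative locally bounded away from zero. Hence the relations
\[
y=E(q)z,\qquad\ip{y,z}=1
\]
define locally Lipschitz functions $q=q(y)$ and $z=z(y)$ on $\bH\setminus\{0\}$. By \eqref{Ebounds} we have $|y|^2\le q$, and $z\in\bV$ whenever $y\in\bV$. For $q\ge\alpha_0$ we have $q\le e^\ell|y|^2$ and $q|z|^2\le e^\ell$. For $\alpha_{n+1}<q\le\alpha_n$ we have
\begin{equation}\label{qz}
q\le e^{2\ell_n}|y|^2,\qquad q|z|^2\le e^{2\ell_n}\le q^{-1/4},\qquad\|qz-y\|_\bX\le e^{2\ell_n}q|z|\le e^{-\ell_n}.
\end{equation}
In particular, $q\to0$ and $q|z|\to0$ as $y\to0$. We set $q(0):=0$.

Next, we define
\[
\lambda(q):=\lambda_n,\qquad\varrho(q):=\min\bigl\{(q-\alpha_{n+1})^{-1},\,2e^{18\ell_n}\bigr\}\qquad\text{for }\alpha_{n+1}<q\le\alpha_n,
\]
and $\lambda(q):=\lambda_0$, $\varrho(q):=1/q$ for $q>\alpha_0$. From $E(q)\ge(q-\alpha_{n+1})E'(q)$, $E'(q)\le2I$ and \eqref{qz}, we get
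\begin{equation}\label{Eprime}
0<\ip{E'(q)z,z}\le\varrho(q)\qquad\text{if }q\notin\{\alpha_n:n\ge0\}.
\end{equation}
The integral of $\varrho$ over $(\alpha_{n+1},\alpha_n)$ is at most $12\ell_n$, and that over $(\alpha_0,\bar\alpha)$ equals $10\ell$. Therefore
\[
\Theta(q):=\int_0^q\frac{\varrho(s)}{\lambda(s)}\,ds\qquad\text{satisfies}\qquad\Theta(\bar\alpha)\le c\,\ell^{-1/4}.
\]
We require $\ell$ to be so large that $\Theta(\bar\alpha)\le T/2$, $e^\ell>4R_1^2$ and $e^{-\ell}\le r_0$. Then $|y|\le2R_1$ implies $q(y)<\bar\alpha$. For $r\le R_1$ we put
\[
T_r:=\sup\{\Theta(q(y)):|y|\le2r\}.
\]
Note that $T_r\le T/2$, and that $T_r\to0$ as $r\to0$.

\step{The auxiliary feedback}
Let $\chi_0:\mathbb R\to[0,1]$ be Lipschitz continuous, with $\chi_0(q)=0$ for $q\le\alpha_2$ and $\chi_0(q)=1$ for $q\ge\alpha_1$. For $k>0$ we set
\[
S_0(y):=\min\{q,\bar\alpha\}\,\bB^*z,\qquad h_0(y):=-k\chi_0(q)\,z_1,
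\]
with value $0$ at $y=0$. Both maps are bounded and continuous on $\bH$. The auxiliary law is
\begin{equation}\label{aux}
h=h_0(y),\qquad v\in-S_0(y)-\rho\sign S_0(y)+d .
\end{equation}
All disturbances below are $\bU$-valued, with $|d_1|,|d_2|\le\rho$.

\begin{lemma}\label{Ideal}
One can fix $\ell$ and $k$ so that the following holds. Along every solution of \eqref{abs}, \eqref{aux} with $q(y(0))<\bar\alpha$, the function $q(y(t))$ is nonincreasing, and $y(t)=0$ for $t\ge\Theta(q(y(0)))$.
\end{lemma}

\begin{proof}
Consider a time interval on which $0<q<\bar\alpha$, and take $z=z(y)$ in \eqref{abs}. By \eqref{LMI}--\eqref{LMIb},
\[
-\fa(y,z)\le-\lambda(q)+q\|\bB^*z\|^2+c_\ell\,\chi_0(q)\|z_1\| ,
\]
since $E^\flat[\lambda_0]$ contributes only for $q>\alpha_1$. The relay dominates the disturbance, so that $(v,\bB^*z)\le-q\|\bB^*z\|^2$.

We apply Lemma~\ref{Rem} with $\eta:=qz-y$. If $q\le\alpha_0$, then $\|\eta\|_\infty\le r_0$ by \eqref{qz}. If $q>\alpha_0$, then $\eta_1=0$, $w=qz_1$ and $\|\eta_2\|_\infty\le c_\ell$. As $|y|^2\le q$, in both cases
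\[
N(z)=q^{-1}N(y+\eta)\le c+c_\ell\,\chi_0(q)\|z_1\| .
\]
Altogether,
\[
\ip{y',z}\le-\lambda(q)+c+\chi_0(q)\bigl(c_\ell\|z_1\|-k\|z_1\|^2\bigr),
\]
where $c$ does not depend on $\ell$. We fix $\ell$ with $\lambda_0\ge2(c+1)$, and then $k\ge c_\ell^2/4$. This gives $2\ip{y',z}\le-\lambda(q)$.

The function $q(y(t))$ is locally absolutely continuous on our interval. Differentiating $\ip{E(q)^{-1}y,y}=1$, we find $q'\ip{E'(q)z,z}=2\ip{y',z}$ wherever $q\notin\{\alpha_n\}$. At almost every time with $q\in\{\alpha_n\}$ we have $q'=0$, hence $\ip{y',z}=0$; so these times form a null set. By \eqref{Eprime}, we conclude that $\frac d{dt}\Theta(q(y))\le-1$ a.e.\ on every interval where $0<q<\bar\alpha$. Since $q(y(t))$ is continuous, the lemma follows.
\end{proof}

From now on $\ell$ and $k$ are fixed, and $c$ may depend on them. The next lemma shows that the auxiliary law tolerates small errors in the equations and in the measurement of the state.

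\begin{lemma}\label{Robust}
Let $r\le R_1$ and $t_*>T_r$. Let $y_j$ solve \eqref{abs} on $[0,t_*]$, with $|y_j(0)|\le r$ and
\[
h_j=h_0(\bar y_j),\qquad v_j\in-S_0(\bar y_j)-\rho\sign S_0(\bar y_j)+d_j+e_j ,
\]
where $e_j\to0$ and $\bar y_j-y_j\to0$ in $L^2(0,t_*;\bH)$. Then $y_j\to0$ in $\bH$, uniformly on compact subsets of $(T_r,t_*]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Compact}, every subsequence has a further subsequence converging to some $y$, along which the inputs and the disturbances converge weakly. The maps $S_0$ and $h_0$ are bounded and continuous, and $\sign$ is maximal monotone. Hence $y$ solves \eqref{abs}, \eqref{aux} on each $[t_0,t_*]$, $t_0>0$, for an admissible disturbance. By \eqref{energy}, $|y(t_0)|\le2r$ for all small $t_0$. Lemma~\ref{Ideal} gives $y(t)=0$ for $t\ge t_0+T_r$, and $t_0$ is arbitrarily small.
\end{proof}

We fix $x_0\in\omega$. For small $\eps$, let $B\Subset\omega$ be the ball of radius $\eps$ centered at $x_0$, and let $\cL$ be given by Lemma~\ref{Runge}. All the limits as $\eps\to0$ below hold along arbitrary sequences of solutions. They are therefore uniform with respect to the initial data, the disturbance and the solution.

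\step{Conclusion in case (A)}
We use the law \eqref{law} with
\[
S:=S_0(y),\qquad G:=(u^*,g^*)-S_0(y)+(\cL h_0(y),0).
\]
On the set $\{q<\alpha_2\}$ we have $h_0=0$, and this law coincides with \eqref{aux}. By Lemma~\ref{Ideal}, the equilibrium is stable, and a solution that enters this set stays in it and vanishes within a further time $T/2$. It remains to show that $y(T)\to0$ as $\eps\to0$.

The phase solves \eqref{basic} with right-hand side $f+\cD\cL h_0(y)$. Here $f$ is bounded in $L^2(Q)$ and $\sigma$ is bounded in $L^2(0,T;V)$, independently of $\eps$. Let $\tilde\phi$ be as in Proposition~\ref{Local}, with $h=h_0(y)$. Then $\phi-\tilde\phi\to0$ in $L^\infty(0,T;L^3(\Omega))$, because both functions are bounded by $1$. Thus $\tilde y:=(\tilde\phi-\phi^*,\theta)$ satisfies the assumptions of Lemma~\ref{Robust}, with $r=R_1$, $\bar y=y$ and
\[
e=\bigl(\gamma_1\sigma-\gamma_2,\,-\gamma_3\sigma\bigr)\bigl(p(\phi)-p(\tilde\phi)\bigr).
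\]
Indeed, $e\to0$ in $L^2(Q)^2$ since $V\subset L^6(\Omega)$. Hence $\tilde y(T)\to0$, and so $y(T)\to0$.

\step{The feedback in case (B)}
Fix $r_1\in(0,R_1]$ such that $|y|\le r_1$ implies $q(y)<\alpha_2$. Suppose that $h=0$ and that $v$ is the sum of a term of norm at most $\sup\|S_0\|+2\rho|\omega|^{1/2}$ and a term $(0,-b\theta)$ with $b\ge0$. The latter has a favorable sign in the derivation of \eqref{energy}. So there is $C_3$, independent of $b$, such that
\begin{equation}\label{slow}
\frac d{dt}|y|^2\le C_3\qquad\text{as long as }|y|\le r_1 .
\end{equation}
We fix $t_1\in(0,T]$ with $C_3t_1\le r_1^2/2$, and then $r\le r_1/2$ with $T_r<t_1$. Let $\chi=\chi(|y|)\in[0,1]$ be Lipschitz continuous, with $\chi=0$ for $|y|\le r/2$ and $\chi=1$ for $|y|\ge r$. We define
\[
\bar y:=\bigl(w,(1-\chi1_B)\theta\bigr),\qquad\sigma_h:=\frac{\cL h_0(\bar y)}{\gamma_1p(\phi)},
\]
and we use the law \eqref{law} with
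\[
S:=S_0(\bar y),\qquad G:=\bigl(0,\ g^*+\kappa(\sigma_h-\chi1_B\theta)\bigr)-S_0(\bar y).
\]
The number $\kappa=\kappa(\eps)$ is chosen below. These maps satisfy \eqref{GS}. On the set $\mathcal O:=\{q<r^2/4\}$ we have $\chi=0$ and $h_0=0$, and the law coincides with \eqref{aux}. As before, this gives stability, and it suffices to prove that, for small $\eps$, every solution enters $\mathcal O$ by the time $2T$.

Let $(0,v_2)$ be the element of $-S_0(\bar y)-\rho\sign S_0(\bar y)+d$ selected by the solution. Then
\[
\dt\theta-\Delta\theta+(m(\phi)+\kappa\chi1_B)\theta=f_2+\kappa\sigma_h,\qquad f_2:=v_2-(m(\phi)-m(\phi^*))\sigma^*,
\]
and $\|f_2\|\le c$. We split $\theta=\theta_1+\varsigma$. Here $\theta_1$ solves this linear equation with right-hand side $f_2$ and initial value $\theta(0)$, and $\varsigma$ solves it with right-hand side $\kappa\sigma_h$ and initial value $0$. We define $\tilde\theta$ like $\theta_1$, but without the coefficient $\kappa\chi1_B$.

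Both $\theta_1$ and $\tilde\theta$ are bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, independently of $\eps$ and $\kappa$. We claim that, uniformly in $\kappa$,
\begin{equation}\label{hole}
\frac d{dt}\|\theta_1\|^2\le c,\qquad\|\theta_1-\tilde\theta\|_{L^2(Q)}+\|1_B\theta_1\|_{L^2(Q)}\to0\quad\text{as }\eps\to0 .
\end{equation}
The inequality follows by testing by $\theta_1$. For the limit, let $\psi$ vanish on $B$, equal $1$ for $|x-x_0|\ge\sqrt\eps$, and be affine in $\ln|x-x_0|$ in between. Then $\|\nabla\psi\|_3+\|1-\psi\|_3\to0$. Testing the equation for $\theta_1-\tilde\theta$ by $\psi^2(\theta_1-\tilde\theta)$ gives
\[
\|\psi(\theta_1-\tilde\theta)(t)\|^2\le2\|\nabla\psi\|_3^2\int_0^T\|\theta_1-\tilde\theta\|_6^2\to0 .
\]
The norms of $(1-\psi)(\theta_1-\tilde\theta)$ and $1_B\theta_1$ in $L^2(Q)$ are at most $c\|1-\psi\|_3$. This proves \eqref{hole}.

\step{Reaching the ball $|y|\le r$}
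Suppose that $|y|>r$ on $[0,T]$. Then $\chi=1$, and Proposition~\ref{Fast} applies with
\[
f:=\muH+\cD\bigl((\gamma_1(\sigma^*+\theta_1)-\gamma_2)p(\phi)\bigr),\qquad h:=h_0(\bar y),
\]
and with $C_1$ independent of $\eps$, $\kappa$ and the solution. We now choose $\kappa=\kappa(\eps)\ge\kappa_0$ so large that $C_2^2|\Omega|e^{-\kappa T/2}\le\eps^2$.

Assume that such solutions exist along a sequence $\eps\to0$. Let $\tilde\phi$ be as in Proposition~\ref{Fast}, and put $\tilde y:=(\tilde\phi-\phi^*,\tilde\theta)$ and $\tilde\sigma:=\sigma^*+\tilde\theta$. Then $\phi-\tilde\phi\to0$ in $L^\infty(0,T;L^3(\Omega))$ and $\|\varsigma\|_{L^2(\Omega\setminus B)}\le\eps$. Together with \eqref{hole}, this gives $\bar y-\tilde y\to0$ in $L^2(Q)^2$. Moreover, $\tilde y$ solves the system of Lemma~\ref{Robust} with the errors
\[
e_1=\gamma_1(\theta_1-\tilde\theta)p(\phi)+(\gamma_1\tilde\sigma-\gamma_2)(p(\phi)-p(\tilde\phi)),\qquad e_2=-\gamma_3\tilde\sigma\,(p(\phi)-p(\tilde\phi)),
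\]
which tend to zero in $L^2(Q)$. Hence $\tilde y\to0$ uniformly on $[2T/3,T]$. By both parts of \eqref{hole}, $\theta_1\to0$ in $H$ uniformly on $[3T/4,T]$, and the same is then true of $w$ and $\bar y$.

So, for small $\eps$, we have $\sigma_h=0$ on $[3T/4,T]$. On this interval,
\[
\frac12\frac d{dt}\|\varsigma\|^2+\kappa\|\varsigma\|^2\le\kappa\|\varsigma\|^2_{L^2(\Omega\setminus B)}\le\kappa\eps^2 .
\]
By the choice of $\kappa$, we get $\|\varsigma(T)\|^2\le2\eps^2$. Therefore $y(T)\to0$, which contradicts $|y(T)|>r$. We conclude that, for small $\eps$, every solution satisfies $|y(t_0)|\le r$ at some time $t_0\le T$.

\step{Conclusion in case (B)}
We take $t_0$ as the new origin of time and define $\theta_1$, $\varsigma$ and $\tilde\theta$ again from there. As long as $|y|\le r_1$, we have $|\bar y|\le r_1$, so that $h_0(\bar y)=0$ and \eqref{slow} applies. Since $r^2+C_3t_1<r_1^2$, this is the case on the whole of $[0,t_1]$. In particular, $\varsigma=0$ and $\theta=\theta_1$ on this interval.

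By \eqref{hole}, the function $\tilde y:=(w,\tilde\theta)$ satisfies the assumptions of Lemma~\ref{Robust} on $[0,t_1]$, with $e=(\gamma_1(\theta_1-\tilde\theta)p(\phi),0)$. Hence $y\to0$ in $L^2(t_2,t_1;\bH)$ as $\eps\to0$, for any fixed $t_2\in(T_r,t_1)$. As $\mathcal O$ is a neighborhood of the origin, for small $\eps$ every solution enters $\mathcal O$ during $[0,t_1]$.

In the original time variable, this happens no later than $2T$. By Lemma~\ref{Ideal}, $y(t)=0$ for all $t\ge3T$, and Theorem~\ref{Sliding} is proved. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AFR} B. Azmi, M. Fritz, S.S. Rodrigues, Stabilization to trajectories of nonisothermal Cahn--Hilliard equations, preprint arXiv:2411.04018 (2024).

\bibitem{BCGM} V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, Feedback stabilization of the Cahn--Hilliard type system for phase separation, {\it J. Differential Equations} {\bf 262} (2017), 2286--2334.

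\bibitem{BCGMR} V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, E. Rocca, Sliding mode control for a nonlinear phase-field system, {\it SIAM J. Control Optim.} {\bf 55} (2017), 2108--2133.

\bibitem{Brezis} H. Brezis, ``Op\'erateurs Maximaux Monotones et Semi-groupes de Contractions dans les Espaces de Hilbert'', North-Holland, Amsterdam, 1973.

\bibitem{CGPP} C. Calle, P. Guzm\'an, H. Parada, J. Prada, Rapid stabilization for Stokes and Navier--Stokes systems with localized disturbance, preprint arXiv:2610.31790 (2026).

\bibitem{CRW} C. Cavaterra, E. Rocca, H. Wu, Long-time dynamics and optimal control of a diffuse interface model for tumor growth, arXiv:1901.07500 (2019).

\bibitem{CGM} P. Colli, G. Gilardi, G. Marinoschi, Solvability and sliding mode control for the viscous Cahn--Hilliard system with a possibly singular potential, arXiv:2004.00982 (2020).

\bibitem{CGMR} P. Colli, G. Gilardi, G. Marinoschi, E. Rocca, Sliding mode control for a phase field system related to tumor growth, {\it Appl. Math. Optim.} {\bf 79} (2019), 647--670; arXiv:1706.03564.

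\bibitem{CGRS} P. Colli, G. Gilardi, E. Rocca, J. Sprekels, Optimal distributed control of a diffuse interface model of tumor growth, {\it Nonlinearity} {\bf 30} (2017), 2518--2546.

\bibitem{CN} J.-M. Coron, H.-M. Nguyen, Null controllability and finite time stabilization for the heat equations with variable coefficients in space in one dimension via backstepping approach, {\it Arch. Ration. Mech. Anal.} {\bf 225} (2017), 993--1023.

\bibitem{CZ} R.F. Curtain, H. Zwart, ``An Introduction to Infinite-Dimensional Linear Systems Theory'', Springer, New York, 1995.

\bibitem{FGGP} E. Fern\'andez-Cara, M. Gonz\'alez-Burgos, S. Guerrero, J.-P. Puel, Null controllability of the heat equation with boundary Fourier conditions: the linear case, {\it ESAIM Control Optim. Calc. Var.} {\bf 12} (2006), 442--465.

\bibitem{FI} A.V. Fursikov, O.Yu. Imanuvilov, ``Controllability of Evolution Equations'', Lecture Notes Series {\bf 34}, Seoul National University, 1996.

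\bibitem{GLSS} H. Garcke, K.F. Lam, E. Sitka, V. Styles, A Cahn--Hilliard--Darcy model for tumour growth with chemotaxis and active transport, {\it Math. Models Methods Appl. Sci.} {\bf 26} (2016), 1095--1148.

\bibitem{GH} O. Glass, T. Horsin, Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches, {\it J. Math. Pures Appl.} {\bf 93} (2010), 61--90.

\bibitem{HMT} V. Hern\'andez-Santamar\'ia, S. Majumdar, L. de Teresa, Global controllability of the Cahn--Hilliard equation, preprint arXiv:2512.12562 (2025).

\bibitem{Ike} M. Ikehata, A new formulation of the probe method and related problems, {\it Inverse Problems} {\bf 21} (2005), 413--426.

\bibitem{Kor} V.I. Korobov, A general approach to the solution of the bounded control synthesis problem in a controllability problem, {\it Math. USSR-Sb.} {\bf 37} (1980), 535--557.

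\bibitem{Lax} P.D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, {\it Comm. Pure Appl. Math.} {\bf 9} (1956), 747--766.

\bibitem{LR} G. Lebeau, L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, {\it Comm. Partial Differential Equations} {\bf 20} (1995), 335--356.

\bibitem{Lin} F.-H. Lin, A uniqueness theorem for parabolic equations, {\it Comm. Pure Appl. Math.} {\bf 43} (1990), 127--136.

\bibitem{Mar} G. Marinoschi, Internal feedback stabilization of a Cahn--Hilliard system with viscosity effects, {\it Pure Appl. Funct. Anal.} {\bf 3} (2018), 107--135.

\bibitem{PEP} A. Polyakov, D. Efimov, W. Perruquetti, Finite-time and fixed-time stabilization: implicit Lyapunov function approach, {\it Automatica} {\bf 51} (2015), 332--340.

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, {\it Ann. Mat. Pura Appl.~(4)} {\bf 146} (1987), 65--96.

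\bibitem{TWX} E. Tr\'elat, G. Wang, Y. Xu, Characterization by observability inequalities of controllability and stabilization properties, {\it Pure Appl. Anal.} {\bf 2} (2020), 93--122.

\bibitem{Utkin} V. Utkin, ``Sliding Modes in Control and Optimization'', Springer, Berlin, 1992.

\bibitem{Xiang} S. Xiang, Quantitative rapid and finite time stabilization of the heat equation, arXiv:2010.04696 (2020).

\bibitem{XXZ} S. Xiang, Y. Xiao, C. Zhang, Quantitative rapid stabilization for parabolic equations via the linear quadratic theory, preprint arXiv:2606.09063 (2026).

\end{thebibliography}
}

\end{document}
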